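\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\d{\mathrm d}
\def\i{\mathrm i}
\def\1{{\bf 1}}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\Sch{\mathcal S}
\newcommand{\eqfdd}{\stackrel{\rm fdd}{=}}
\newcommand{\noi}{\noindent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Scaling limits of stationary random fields on $\Z^d$\\ in almost every orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We classify the scaling limits of a general stationary random field on $\Z^d$ over rotated rectangles with sides $n^{\gamma_1}\gg\dots\gg n^{\gamma_d}$. For almost every rotation and almost every $\gamma$, a limit that has a moment of order $p>1$ and meets a qualitative regularity condition has independent increments in the first $k-1$ directions and invariant increments in the last $d-k$, for some $k$. It is determined by one self-similar process on the line. If $k\ge2$ it is strictly stable; in particular, it is Gaussian whenever its variance is finite. Thus the form of the limits found by Pilipauskait\.e and Surgailis (2020) for planar linear fields under incongruous scaling extends to all dimensions, to nonlinear fields and to infinite variance. Every field in our list occurs, and the regularity condition cannot be replaced by mixing.
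\end{quote}

{\small\noi{\it Keywords:} random field; long-range dependence; incongruous scaling; scaling transition; independent increments; stable random field; fractional Brownian sheet}

\section{Introduction}

The papers \cite{ps2016,ps2015,pils2016,pils2017,bdw,sur2019,dam} study the limits
\begin{equation}\label{scale}
A_n^{-1}\sum_{0<t_i\le n^{\gamma_i}x_i,\ i=1,\dots,d}X(t)\ \stackrel{\rm fdd}{\longrightarrow}\ V^X_\gamma(x),\qquad x\in\R^d_+,\quad n\to\infty,
\end{equation}
for particular stationary random fields (RFs) $X$, most of them long-range dependent. The models include Gaussian, linear, subordinated, aggregated and random grain RFs. Each is treated by its own computation, and one pattern keeps returning. Apart from special values of $\gamma$, the limit has either {\it independent} or {\it invariant} increments in some direction. Puplinskait\.e and Surgailis \cite{ps2016,ps2015} built their notion of Type I distributional long-range dependence on this observation. It is not a formal consequence of \eqref{scale}: any fractional Brownian sheet (FBS) $B_{H_1,H_2}$ with $\frac12<H_i<1$ can be the limit for all $\gamma$ \cite{ps2015}. The general Lamperti-type theorem of \cite{dav} gives self-similarity of the limit, but says nothing about independence.

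Pilipauskait\.e and Surgailis \cite{pils2020} found that the pattern becomes more rigid when the rectangles are oblique to the dependence axis of $X$. For planar linear RFs with power-law coefficients, list the long side first. Then every unbalanced limit under such {\it incongruous} scaling is $B_{1/2,H}$ or $B_{H,1}$. They ask what happens for nonlinear RFs and in higher dimensions, and suggest that incongruous scaling might give a much simpler answer than the congruous diagram of \cite{sur2019}.

The present paper answers the question of the form of the limits without specifying a model. A general RF has no dependence axis, so we obtain incongruity by rotating the rectangles and discarding a null set of parameters. We assume that the limit exists, has a moment of some order $p>1$, and is regular in one short direction. Regularity means either that the limit has a trivial tail, or that $X$ is a function of i.i.d.\ variables and distant ones have little influence on the sum. No rate is required. The possible limits are shown in Table~1.

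\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Case & Hurst vector & Law of the limit\\ \hline
$k\le1$ & $(H,1,\dots,1)$ & any self-similar process in $x_1$\\ \hline
$k\ge2$, finite variance & $(\frac12,\dots,\frac12,H,1,\dots,1)$ & Gaussian (FBS)\\ \hline
$k\ge2$, infinite variance & $(\frac1\alpha,\dots,\frac1\alpha,H,1,\dots,1)$ & strictly $\alpha$-stable, $1<\alpha<2$\\ \hline
\end{tabular}
\caption{Regular limits for almost every rotation and $\gamma$, with sides in decreasing order. Increments are independent in the directions $i<k$ and invariant in the directions $j>k$.}
\end{center}
\end{table}

In particular, a non-Gaussian limit with finite variance, such as a Hermite process, can survive only if it depends on the longest coordinate alone.

The proof has two parts. A small rotation of a thin rectangle becomes a shear after rescaling, so a typical limit is shear invariant. For this we adapt the density argument used for tangent measures by Preiss \cite{pre} and for tangent fields by Falconer \cite{fal}; see also \cite{ssh}. The main part is a rigidity theorem: shear invariance, self-similarity and regularity force exact independence. Shearing about a thin vertical strip hardly changes the strip, but carries a given piece of the past into many disjoint positions. These cannot all influence the strip.

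Averaging over slopes is a relative of the central limit theorems at almost every frequency of Peligrad and Wu \cite{pw}; see \cite{pz,bjo} for RFs. Those results use second moments and give Gaussian limits. The link between shear invariance and Poisson structure goes back to Davidson's problem on line processes; see \cite{kal}.

We do not prove that a given $X$ has a scaling limit, and we do not treat limits without a moment of order greater than one. Sec.~2 states the results and Sec.~3 proves them. Sec.~4 (Appendix) contains two auxiliary lemmas.

\smallskip
\noi{\it Notation.} $\D$ and $\Sch$ are the spaces of smooth compactly supported functions and of Schwartz functions. A generalized RF is a linear map $\varphi\mapsto V(\varphi)$ on $\D$ that is continuous in probability \cite{dob}. For an affine map $u$ put $u\varphi:=\varphi\circ u^{-1}$ and $(V\circ u)(\varphi):=V(u\varphi)$. Stationarity is meant in the strict sense, $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $C$ is a constant that may change from line to line.

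\section{Main results}

Let $X$ be a stationary RF on $\Z^d$, $d\ge2$. Equip
$$\Theta:=\{\theta=(R,\gamma):\ R\in SO(d),\ \gamma_1>\dots>\gamma_d>0\}$$
with the product of Haar and Lebesgue measures, and put
$$M_{n,\theta}:=R\operatorname{diag}(n^{\gamma_1},\dots,n^{\gamma_d}),\qquad S_{n,\theta}(\varphi):=\sum_{t\in\Z^d}X(t)\,\varphi(M_{n,\theta}^{-1}t).$$
Both assumptions below refer to a single $\theta$.

\medskip
\noi{\bf Assumption A} \ There are $A_n>0$, $p\in(1,2]$ and a generalized RF $V\not\equiv0$ such that, for all $\varphi\in\D$, $A_n^{-1}S_{n,\theta}(\varphi)\to V(\varphi)$ in distribution and $\E|V(\varphi)|^p<\infty$.

\medskip
We say that $V$ has {\it invariant increments} in direction $j$ if $\partial_jV=0$. It has {\it independent increments} in direction $i$ if its restrictions to $\{x_i<a\}$ and $\{x_i>a\}$ are independent for every $a$. Let $k\ge0$ be the smallest integer such that $\partial_jV=0$ for all $j>k$.

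\medskip
\noi{\bf Assumption B} \ If $k\ge2$, then at least one of the following holds.

\smallskip
\noi(B1) The $\sigma$-field $\bigcap_{c\in\R}\sigma\{V(\varphi):\operatorname{supp}\varphi\subset\{x_k<c\}\}$ is trivial.

\smallskip
\noi(B2) $X(t)=F(\varepsilon(t+\cdot))$ for a measurable $F$ and i.i.d.\ $\varepsilon(t)$, $t\in\Z^d$, and for all $\varphi\in\D$
$$\lim_{K\to\infty}\limsup_{n\to\infty}\E\min\{1,\,A_n^{-1}|S_{n,\theta}(\varphi)-S^K_{n,\theta}(\varphi)|\}=0 .$$
Here $S^K_{n,\theta}$ is computed after replacing the $\varepsilon(t)$ with $|(M_{n,\theta}^{-1}t)_k|>K$ by independent copies. The representation of $X$ is fixed once and for all.

\medskip
Call $V$ {\it triangular} with Hurst vector $(H_1,\dots,H_d)\in\R^d$ if it is stationary and
\begin{equation}\label{tri}
V\circ u\ \eqfdd\ u_{11}^{H_1}\cdots u_{dd}^{H_d}\;V
\end{equation}
for every lower triangular matrix $u$ with positive diagonal. For $d=1$ this defines a stationary $H$-self-similar generalized process. The limit RFs are built from such a process $Z$. Let $\bar\varphi$ be the integral of $\varphi$ over $x_{k+1},\dots,x_d$. For $k=1$ and any $Z$ put $V_{1,Z}(\varphi):=Z(\bar\varphi)$. For $k\ge2$ let $Z$ be strictly $\alpha$-stable, $1<\alpha\le2$, with $\E e^{\i Z(\psi)}=e^{-\Psi(\psi)}$, and put
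\begin{equation}\label{VkZ}
\E\exp\{\i V_{k,Z}(\varphi)\}:=\exp\Big\{-\int_{\R^{k-1}}\Psi\big(\bar\varphi(v,\cdot)\big)\,\d v\Big\}.
\end{equation}

\begin{prop}\label{exist}
The RFs $V_{k,Z}$ exist and are triangular. The Hurst vector is $(\frac1\alpha,\dots,\frac1\alpha,H,1,\dots,1)$, with $H$ in position $k$. The increments are independent in the directions $i<k$ and invariant in the directions $j>k$.
\end{prop}

\begin{thm}\label{main}
For every stationary RF $X$ on $\Z^d$ there is a null set $\mathcal N\subset\Theta$ with the following property. If Assumptions A and B hold at $\theta\notin\mathcal N$, then $V\eqfdd V_{k\vee1,Z}$ for a stationary self-similar generalized process $Z$ on $\R$. If $k\ge2$, then $Z$ is strictly $\alpha$-stable for some $\alpha\in(1,2]$.
\end{thm}

\begin{cor}\label{gauss}
In Theorem \ref{main}, let $k\ge2$ and let $V$ have finite variance. Then $V$ is centered Gaussian with spectral measure
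$$c\,\d\xi_1\cdots\d\xi_{k-1}\,|\xi_k|^{1-2H}\d\xi_k\,\delta_0(\d\xi_{k+1})\cdots\delta_0(\d\xi_d),\qquad c>0,\quad H<1.$$
For $H>0$ this is the mixed derivative of a multiple of the FBS $B_{1/2,\dots,1/2,H,1,\dots,1}$.
\end{cor}

The next theorem shows that the list cannot be shortened and that some regularity is needed.

\begin{thm}\label{conv}
(i) Let $V\not\equiv0$ be triangular with finite $p$th moments, $p\in(1,2]$. There is a stationary RF $X$ satisfying Assumption A at every $(R,\gamma)\in\Theta$ for which the leading principal minors of $R$ are nonzero. The limit is $V$, up to sign changes of the coordinates.

\smallskip
\noi(ii) There is a mixing RF $X$ on $\Z^2$ that satisfies Assumption A at almost every $\theta$, with a mixing limit that has neither independent nor invariant increments along either axis.
\end{thm}

\begin{rem}
Suppose \eqref{scale} holds for the rotated rectangles, with a nonzero, stochastically continuous limit. Suppose also that the $p$th moments of the normalized sums are bounded locally uniformly in $x$. Then Assumption A holds with $V=\partial_1\cdots\partial_dV^X_\gamma$ on $\R^d_+$. Indeed, for $\varphi$ supported in $\R^d_+$ the sum $S_{n,\theta}(\varphi)$ is the integral of the partial sums against $(-1)^d\partial_1\cdots\partial_d\varphi$, and such integrals converge by uniform integrability \cite{ck}. Other $\varphi$ are handled by stationarity.
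\end{rem}

\begin{rem}
Condition (B2) uses the coupling of Wu \cite{wu}. For a linear RF with finite variance it holds if the $\ell^2$-mass of the coefficients of $A_n^{-1}S_{n,\theta}(\varphi)$ is tight in the $k$th rescaled coordinate. Condition (B1) holds if, for every $\varphi$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_B\big|\operatorname{Cov}\big(e^{\i S_{n,\theta}(\varphi)/A_n},\1_B\big)\big|=0,$$
where $B$ ranges over the events generated by the $X(t)$ with $(M_{n,\theta}^{-1}t)_k<-K$. Both conditions allow long-range dependence of $V$ in direction $k$.
\end{rem}

\begin{rem}
The null set cannot be dropped. Under congruous scaling, with $\tilde Q_1<1$ and $q_1/q_2<\gamma<1$ in the notation of \cite{pils2020}, the limit is $B_{H_1,1/2}$ with $H_1>\frac12$ along the long side. It satisfies (B1) with $k=2$ and is not in Table~1. The intermediate Poisson limits of \cite{pils2016} show what can happen at isolated values of $\gamma$.
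\end{rem}

\section{Proofs of Proposition \ref{exist} and Theorems \ref{main} and \ref{conv}}

By the closed graph theorem, a generalized RF with finite $p$th moments is continuous from $\D$ to $L^p$. If it is stationary, a partition of unity extends it continuously to $\Sch$.

\begin{proof}[Proof of Proposition \ref{exist}]
The case $k=1$ is clear. For $k\ge2$ the exponent in \eqref{VkZ} is continuous and negative definite, so Minlos' theorem applies. Consider the shear $x_j\mapsto x_j+sx_i$, $i<j$. If $j>k$ it leaves $\bar\varphi$ unchanged. If $j=k$ it translates each $\bar\varphi(v,\cdot)$, and if $j<k$ it preserves $\d v$. So it preserves \eqref{VkZ}. The other statements follow from $\Psi(c\psi)=c^\alpha\Psi(\psi)$, $c>0$, and from the additivity of the integral.
\end{proof}

\subsection{Symmetries of a typical limit}

Under Assumption A the maps $A_n^{-1}S_{n,\theta}$, with values in $L^0(\P)$, are pointwise bounded. By the Banach--Steinhaus theorem,
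\begin{equation}\label{equi}
A_n^{-1}S_{n,\theta}(\varphi_n-\varphi)\to0\ \text{ in probability whenever }\varphi_n\to\varphi\text{ in }\D.
\end{equation}
Every $a\in\R^d$ is a limit of points $a_n\in M_{n,\theta}^{-1}\Z^d$. Hence $V$ is stationary.

We use the following flows $t\mapsto\theta_t$, the sums being defined for all $\gamma\in\R^d$. Here $E_{ij}$ are the matrix units and $i<j$.
\begin{itemize}
\item $\theta_t=(Re^{t(E_{ji}-E_{ij})},\gamma)$, with $r_n:=n^{\gamma_j-\gamma_i}$ and $u_s:=I+sE_{ji}$.
\item $\theta_t=(R,\gamma+te_l)$, $1\le l\le d$, with $r_n:=1/\log n$ and $u_s:=e^{sE_{ll}}$.
\end{itemize}
If $s_n\to s$ and $\theta^n:=\theta_{s_nr_n}$, then direct computation gives
\begin{equation}\label{move}
S_{n,\theta^n}(\varphi)=S_{n,\theta}(u^n\varphi),\qquad u^n:=M_{n,\theta}^{-1}M_{n,\theta^n}\to u_s .
\end{equation}

For $q\in(0,1)$ and a random variable $Y$ with $\P(Y=0)<q$, let $N_q(Y)$ be the solution $a>0$ of $\E e^{-|Y|/a}=q$. Otherwise put $N_q(Y):=1$. At laws of the first kind, $N_q$ is positively homogeneous and continuous under convergence in distribution.

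Fix a countable set $\D_0\subset\D$ that is dense in $\D(P)$ for every box $P$ with rational vertices. Consider the countably many sequences of measurable functions
\begin{equation}\label{obs}
f_n(\theta)=\E\exp\Big\{\frac{\i S_{n,\theta}(\varphi)}{N_q(S_{n,\theta}(\varphi_0))}\Big\}
\quad\text{or}\quad
f_n(\theta)=\E\min\Big\{1,\frac{|S_{n,\theta}(\varphi)-S^K_{n,\theta}(\varphi)|}{N_q(S_{n,\theta}(\varphi_0))}\Big\}.
\end{equation}
Here $\varphi,\varphi_0\in\D_0$, and $q$ and $K$ are rational. The second kind is used only if $X$ has a representation as in (B2), and then with each possible value of $k$.

For each such sequence, each closed rational disc $G\subset\mathbb C$ and each $m$, form the set $\{\theta:f_n(\theta)\in G\ \forall n\ge m\}$. Let $\mathcal N$ consist of the points that belong to one of these sets and fail to be a density point of it along one of the flows. By the theorems of Lebesgue and Fubini, $\mathcal N$ is null. For $\theta\notin\mathcal N$, each flow and each $s\in\R$, we have:
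\begin{equation}\label{dens}
\begin{gathered}
\text{if $f_n(\theta)\in G$ for all large $n$, then there are $s_n\to s$}\\
\text{such that $f_n(\theta_{s_nr_n})\in G$ for all large $n$.}
\end{gathered}
\end{equation}

\begin{prop}\label{sym}
If Assumption A holds at $\theta\notin\mathcal N$, then $V$ is triangular.
\end{prop}

\begin{proof}
Choose $\varphi_0$ and $q$ with $\P(V(\varphi_0)=0)<q$. For small $|s|$ we also have $\P(V(u_s\varphi_0)=0)<q$. Apply \eqref{dens} to the first sequence in \eqref{obs}, with arbitrarily small discs around its limit. By \eqref{equi} and \eqref{move},
$$\E\exp\{\i V(u_s\varphi)/N_q(V(u_s\varphi_0))\}=\E\exp\{\i V(\varphi)/N_q(V(\varphi_0))\}$$
for $\varphi\in\D_0$, and hence for all $\varphi$. So $V\circ u\eqfdd c(u)V$, with $c(u)>0$, for $u=u_s$ and small $|s|$. The matrices with this property form a group, which therefore contains all lower triangular matrices with positive diagonal. On this group $c(u)=\|V(u\varphi_0)\|_p/\|V(\varphi_0)\|_p$ is a continuous character. This gives \eqref{tri}.
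\end{proof}

From now until the end of Sec.~3.5, let Assumptions A and B hold at $\theta\notin\mathcal N$, let $k\ge2$, and fix $i<k$. Write $x=x_i$ and $y=x_k$, let $z$ denote the other coordinates, and put $H=H_i$. Define
$$T_{a,c}\varphi:=\varphi(x-a,y-c,z),\qquad U_s\varphi:=\varphi(x,y-sx,z),\qquad D_\delta\varphi:=\varphi(x/\delta,y,z).$$
The law of $V$ is invariant under $T_{a,c}$ and $U_s$, and $V\circ D_\delta\eqfdd\delta^HV$. Our goal is to show that $H\ge\frac12$ and that $V$ has independent increments in $x$.

\subsection{Long and short windows}

For martingale differences $d_l$ and $1<p\le2$, Burkholder's inequality and the reverse Minkowski inequality in $L^{p/2}$ give
\begin{equation}\label{burk}
\textstyle\sum_l\|d_l\|_p^2\le C\big\|\sum_ld_l\big\|_p^2 .
\end{equation}
This will yield Bessel-type inequalities $\sum_{l\in J}\nu_l(\varphi)^2\le|\varphi|^2$ for continuous seminorms $\nu_l$ and $|\cdot|$. Suppose such an inequality holds with $J\subset\{1,\dots,N\}$, and let $\sigma\mapsto\Phi_\sigma$ be a $C^1$ curve of test functions. Writing $\Phi_{l/N}=\Phi_0+\int_0^{l/N}\partial_\sigma\Phi_\sigma\,\d\sigma$ and using the Cauchy--Schwarz inequality, we get
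\begin{equation}\label{curve}
\sum_{l\in J}\nu_l(\Phi_{l/N})\le(\#J)^{1/2}\Big(|\Phi_0|+\int_0^1|\partial_\sigma\Phi_\sigma|\,\d\sigma\Big).
\end{equation}

Let $w\in\D(\R)$, and let $\psi\in\Sch(\R^{d-1})$ have Fourier transform $\hat\psi(\eta,\zeta)$ compactly supported in $\{\eta\ne0\}$. The function
\begin{equation}\label{ridge}
\varphi_{w,\psi}:=\int w(s)\,\psi(y-sx,z)\,\d s\quad\text{has Fourier transform}\quad 2\pi|\eta|^{-1}w(-\xi/\eta)\,\hat\psi(\eta,\zeta).
\end{equation}
In particular it belongs to $\Sch$.

\begin{lem}\label{long}
Let $\kappa>0$, and let $\nu$ be a seminorm on $\Sch$ with $\sum_{l\ge1}\nu(T_{lb,l\kappa}\varphi)^2\le C\|V(\varphi)\|_p^2$ for all $b\in\R$ and all $\varphi$. If $H<\frac12$ and $\operatorname{supp}w\subset(0,\infty)$, then $\nu(\varphi_{w,\psi})=0$.
\end{lem}

\begin{proof}
Take $\chi\in\D(\R)$ with $\chi(0)=1$. For $s\in\operatorname{supp}w$ put $b=\kappa/s$ and $\Phi_\sigma=\chi(x/N+\sigma b)\psi(y-sx,z)$. Then $T_{lb,l\kappa}\Phi_{l/N}=\Phi_0$ for every $l$. By the symmetries of $V$, both $\|V(\Phi_\sigma)\|_p$ and $\|V(\partial_\sigma\Phi_\sigma)\|_p$ are $O(N^H)$, uniformly in $s$ and $\sigma\in[0,1]$. So \eqref{curve} gives $N\nu(\Phi_0)\le CN^{H+1/2}$. Integrating against $w$, we obtain $\nu(\chi(x/N)\varphi_{w,\psi})\to0$. Finally, $\nu$ is continuous and $\chi(x/N)\varphi_{w,\psi}\to\varphi_{w,\psi}$ in $\Sch$.
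\end{proof}

In the next lemma the variable $z$ may be absent.

\begin{lem}\label{short}
Let $|\cdot|_L$, $L=0,1,\dots$, be continuous seminorms on $\D$ with $|\cdot|_L\le2|\cdot|_0$. Suppose that for every $\varphi$
\begin{equation}\label{small}
\sup_{\delta\le1}\delta^{-1/2}|D_\delta\varphi|_0<\infty,\qquad\lim_{L\to\infty}\limsup_{\delta\to0}\delta^{-1/2}|D_\delta\varphi|_L=0 .
\end{equation}
Let $a_0,\kappa>0$, and let $\nu_l$ be seminorms such that
\begin{equation}\label{bessel}
\textstyle\sum_{l>L}\nu_l(T_{a,\kappa la}\varphi)^2\le C|\varphi|_L^2\qquad\text{for all }a\ge a_0,\ L\ge0,\ \varphi\in\D.
\end{equation}
Then $N^{-1}\sum_{l=1}^N\nu_l(U_{\kappa l}\varphi)\to0$ for every $\varphi$ supported in $\{x>a_0\}$.
\end{lem}

\begin{proof}
Take $\chi\in\D((-1,1))$ with $\int\chi=1$ and put $\delta=1/N$. Then
$$U_{\kappa l}\varphi=N\int T_{a,\kappa la}D_\delta\Phi^{a,\delta}_{l/N}\,\d a,\qquad\Phi^{a,\delta}_\sigma:=\chi(x)\,\varphi(a+\delta x,\,y-\kappa\sigma x,\,z).$$
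For large $N$ only $a$ in a fixed compact subset of $[a_0,\infty)$ contribute. The functions $\Phi^{a,\delta}_\sigma$ and $\partial_\sigma\Phi_\sigma^{a,\delta}$, with $\sigma,\delta\in[0,1]$, then lie in a compact set $\mathcal K\subset\D$. Applying \eqref{curve} separately to $l\le L$ and to $L<l\le N$, we get
$$\frac1N\sum_{l=1}^N\nu_l(U_{\kappa l}\varphi)\le C\sup_{\Phi\in\mathcal K}\big(L^{1/2}|D_\delta\Phi|_0+\delta^{-1/2}|D_\delta\Phi|_L\big).$$
By the Banach--Steinhaus theorem the supremum in \eqref{small} is a continuous seminorm. Hence both parts of \eqref{small} hold uniformly on $\mathcal K$. Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Conditional expectations and the bound $H\ge\frac12$}

\noi\underline{Case (B1).} For an open set $D$, let $\E_D$ be the conditional expectation given the $V(\varphi)$ with $\operatorname{supp}\varphi\subset D$. Let $\F_a$ be the $\sigma$-field that corresponds to $D=\{x<a\}$.

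\smallskip
\noi\underline{Case (B2).} Here we must keep track of the innovations. Let $\mathcal L$ be the ultrapower of $L^p(\P)$ along a free ultrafilter on $\mathbb N$. It is the Banach space of bounded sequences $[Y_n]$, normed by the ultrafilter limit of $\|Y_n\|_p$, modulo sequences of norm zero. With $\tau_m(v):=(-m)\vee v\wedge m$, put
$$\widehat V(\varphi):=\lim_{m\to\infty}\big[\tau_m\big(A_n^{-1}S_{n,\theta}(\varphi)\big)\big].$$
By Assumption A this limit exists in $\mathcal L$, is linear in $\varphi$, and has norm $\|V(\varphi)\|_p$. So $\widehat V$ extends to $\Sch$. By \eqref{equi}, $\varphi$ may be replaced on the right by any $\varphi_n\to\varphi$.

For a set $D\subset\R^d$, or a sequence of sets $D=(D_n)$, let $\E_D$ act on the $n$th term by conditioning on the $\varepsilon(t)$ with $M_{n,\theta}^{-1}t\in D_n$. These contractions satisfy $\E_D\E_{D'}=\E_{D\cap D'}$. A lattice shift is an isometry of $\mathcal L$. Therefore, translating $\varphi$ by $a$ and the sets $D_n$ by suitable $a_n\to a$ does not change the norms considered below.

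Suppose that finitely many sets $B_l\subset\Pi_l$ satisfy $B_l\cap\Pi_{l'}=\emptyset$ for $l\ne l'$ and all large $n$. Then
\begin{equation}\label{efron}
\textstyle\sum_l\|(\E_{\Pi_l}-\E_{\Pi_l\setminus B_l})Y\|^2\le C\|Y\|^2,\qquad Y\in\mathcal L.
\end{equation}
Indeed, let $G_l$ be the complement of $\bigcup_{l'>l}B_{l'}$. The $l$th operator equals $\E_{\Pi_l}(\E_{G_l}-\E_{G_{l-1}})$, so \eqref{burk} applies.

The key point is that (B2) is uniform under shears and dilations. For every $\varphi\in\D$ and $\epsilon>0$ there is $K$ such that, for all $s\in\R$ and $\delta>0$,
\begin{equation}\label{loc}
\|(I-\E_{\Pi(s)})\widehat V(U_s\varphi)\|\le\epsilon,\qquad\|(I-\E_{|y|\le K})\widehat V(D_\delta\varphi)\|\le\epsilon\delta^H .
\end{equation}
Here $\Pi(s)$ is a sequence of layers $\{|y-\sigma_nx|\le K\}$ with $\sigma_n\to s$.

By the symmetries of $V$ it suffices to prove \eqref{loc} for $\varphi\in\D_0$. Take $\varphi_0$ and $q$ as in Proposition \ref{sym}, normalized so that $N_q(V(\varphi_0))=1$. Given $\epsilon'>0$, (B2) provides $K'$ for which the second sequence in \eqref{obs} is eventually at most $\epsilon'$. By \eqref{dens}, the same is true at $\theta^n=\theta_{s_nr_n}$ for suitable $s_n\to s$. The variables
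$$Y_n:=S_{n,\theta^n}(\varphi)/(c(u_s)A_n),\qquad Y_n':=S^{K'}_{n,\theta^n}(\varphi)/(c(u_s)A_n)$$
both converge in distribution to $V(\varphi)$, and $\limsup_n\E\min\{1,|Y_n-Y_n'|\}\le\epsilon'$. Hence $\sup_m\limsup_n\|\tau_m(Y_n)-\tau_m(Y_n')\|_p$ is bounded by a quantity that depends only on $\epsilon'$ and the law of $V(\varphi)$, and tends to zero with $\epsilon'$. By Jensen's inequality this quantity also bounds the distance of $\tau_m(Y_n)$ from its conditional expectation given the retained innovations. In the coordinates of $\theta$, these occupy the layer $u^n\{|y|\le K'\}$. Use \eqref{move} for the rotation in the $(i,k)$ plane and for the change of $\gamma_i$, and take $K=K'+1$. This proves \eqref{loc}.

\begin{lem}\label{half}
In both cases $H\ge\frac12$.
\end{lem}

\begin{proof}
According to the case, put
$$\nu(\varphi):=\|(\E_{y<K}-\E_{y<-K})V(\varphi)\|_p\qquad\text{or}\qquad\nu(\varphi):=\|(\E_{|y|\le K}-\E_\emptyset)\widehat V(\varphi)\|.$$
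By stationarity and \eqref{burk} or \eqref{efron}, the hypothesis of Lemma \ref{long} holds with $\kappa=2K+1$. By (B1) or \eqref{loc}, $\nu(\varphi)\to\|V(\varphi)-\E V(\varphi)\|_p$ as $K\to\infty$. The mean $\E V(\varphi)$ is a multiple of $\int\varphi$, and $\int\varphi_{w,\psi}=0$.

Suppose $H<\frac12$. Then $V(\varphi_{w,\psi})=0$ when $\operatorname{supp}w\subset(0,\infty)$. A shear translates $w$, so this holds for all $w$. By \eqref{ridge} and density of tensor products, $V(\varphi)=0$ whenever $\hat\varphi$ is compactly supported in $\{\eta\ne0\}$.

Now let $\hat\varphi\in\D$ and let $g$ be a bounded random variable. The bounded function $c\mapsto\E\,gV(T_{0,c}\varphi)$ has spectrum in $\{0\}$, so it is constant. Hence $\partial_yV=0$, contrary to the definition of $k$.
\end{proof}

\subsection{Independence under (B2)}

Let $\varphi$ and $\varphi'$ be supported in $\{x>a_0\}$ and $\{x<-a_0\}$ respectively, where $a_0>0$. Fix $\epsilon>0$. Take $K$ from \eqref{loc}, large enough for both functions, and put $\kappa:=(4K+2)/a_0$. Let $\Pi_l:=\Pi(\kappa l)$ be the layers for $\varphi$, and let $B_l:=\Pi_l\cap\{x\le0\}$. Define
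$$\nu_l(\Phi):=\|(\E_{\Pi_l}-\E_{\Pi_l\setminus B_l})\widehat V(\Phi)\|,\quad|\Phi|_0:=\|\widehat V(\Phi)\|,\quad|\Phi|_L:=\|(I-\E_{|y|\le L})\widehat V(\Phi)\|\ \ (L\ge1).$$
Condition \eqref{small} follows from Lemma \ref{half} and the second inequality in \eqref{loc}.

To check \eqref{bessel}, translate $\Pi_l$ and $B_l$ by $-(a,\kappa la)$. Up to errors that vanish as $n\to\infty$, the layer $\Pi_l$ becomes $\{|y-\kappa lx|\le K\}$, and $B_l$ becomes its part in $\{x\le-a\}$. For large $n$, any finite number of these layers are disjoint on $\{x\le-a/2\}$. Moreover, the translated $B_l$ lies in $\{y<-l\}$. So for $l>L$ the $l$th operator annihilates the range of $\E_{|y|\le L}$, and \eqref{efron} gives \eqref{bessel}.

By Lemma \ref{short}, $\nu_l(U_{\kappa l}\varphi)\le\epsilon$ for all but $o(N)$ of the $l\le N$. For these $l$, \eqref{loc} shows that $\widehat V(U_{\kappa l}\varphi)$ is within $2\epsilon$ of the range of $\E_{x>0}$. The same argument, reflected by $(x,y)\mapsto(-x,-y)$, shows that $\widehat V(U_{\kappa l}\varphi')$ is within $2\epsilon$ of the range of $\E_{x<0}$ for all but $o(N)$ of the $l\le N$.

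Choose an $l$ with both properties. Functions of disjoint sets of innovations are independent, and $V\circ U_{\kappa l}\eqfdd V$. Therefore
$$\big|\E e^{\i V(\varphi)+\i V(\varphi')}-\E e^{\i V(\varphi)}\,\E e^{\i V(\varphi')}\big|\le8\epsilon .$$
Since $\epsilon$ is arbitrary and $V$ is stationary, $V$ has independent increments in $x$.

\subsection{Independence under (B1)}

The RF $V-\E V$ has the same symmetries and $\sigma$-fields as $V$, so we may assume $\E V=0$. The translations in $y$ are ergodic, because an invariant event belongs to the tail $\sigma$-field in (B1). Call a generalized RF $W$ in the variables $(x,y,z)$ or $(x,y)$ {\it equivariant} if it is a measurable function of $V$, and replacing $V$ by $V\circ u$ replaces $W$ by $W\circ u$ for $u=T_{a,c}$ and $u=U_s$.

\begin{lem}\label{mart}
Let $W$ be equivariant and centered, with finite moments of some order $r\in(1,2]$. Suppose \eqref{small} holds for $|\varphi|_0:=\|W(\varphi)\|_r$ and $|\varphi|_L:=\|\E_{y<-L}W(\varphi)\|_r$, $L\ge1$. Then $\E(W(\varphi)\,|\,\F_a)=0$ for every $\varphi$ supported in $\{x>a\}$.
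\end{lem}

\begin{proof}
We may take $a=0$ and $\operatorname{supp}\varphi\subset\{x>a_0\}$ with $a_0>0$. Fix $K>0$, put $\kappa:=(4K+2)/a_0$, and define
$$\nu_l(\Phi):=\|(\E_{x<0,\,y<\kappa lx+K}-\E_{x<0,\,y<\kappa lx-K})W(\Phi)\|_r .$$
For $b\ge a_0$, translation by $-(b,\kappa lb)$ turns the two sets into $G_l^\pm=\{x<-b,\ y<\kappa lx\pm K\}$. For $l\ge1$ we have $G^+_{l+1}\subset G_l^-\subset G_l^+\subset\{y<-l\}$. So \eqref{burk} gives \eqref{bessel}. By equivariance, $\nu_l(U_{\kappa l}\varphi)=\nu_0(\varphi)$ for all $l$. Lemma \ref{short} yields $\nu_0(\varphi)=0$. Now let $K\to\infty$ and use (B1).
\end{proof}

\noi\underline{Step 1: $V$ is the derivative of a martingale.} For $W=V$ we have $|D_\delta\varphi|_L=\delta^H|\varphi|_L$, and $|\varphi|_L\to0$ by (B1). So \eqref{small} holds by Lemma \ref{half}, and Lemma \ref{mart} applies.

For $\psi\in\D(\R^{d-1})$ define $Y_t(\psi):=V(\1_{(0,t]}\otimes\psi)$, $t\in\R$, by Lemma \ref{ext}. This process is continuous in $L^p$. Its increments are martingale increments for the filtration $(\F_{t+})$. We take c\`adl\`ag versions. Integration by parts gives $V(\chi\otimes\psi)=\int\chi\,\d Y(\psi)$.

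\smallskip
\noi\underline{Step 2: an equivariant random measure.} Let $Q(\d x;\psi)$ be one of the two measures
\begin{equation}\label{Q}
\sum_tf(\Delta Y_t(\psi))\,\delta_t(\d x),\qquad\d\langle Y^{\rm c}(\psi)\rangle_x .
\end{equation}
Here $f:\R\to[0,1]$ is continuous and vanishes near $0$, and $Y^{\rm c}$ is the continuous martingale part. Both measures are functions of the path of $Y(\psi)$. Put $\psi_c:=\psi(y-c,z)$ and
$$\Lambda(\d x,\d c):=Q(\d x;\psi_c)\,\d c .$$
We claim that $\Lambda$ is a locally finite equivariant random measure.

Restrict $x$ to a bounded interval $J$, and fix a box $P\subset\R^{d-1}$ containing the supports of the relevant translates of $\psi$. Fourier series give $\phi=\sum_na_n(\phi)e_n$ for $\phi\in\D(P)$, where the $e_n$ are trigonometric functions times a fixed cutoff. The coefficients decay faster than any power, uniformly on bounded subsets of $\D(P)$, while $\|Y_1(e_n)\|_p$ grows at most polynomially. By the Burkholder--Davis--Gundy inequality, $\sum_n\sup_\phi|a_n(\phi)|\,[Y(e_n)]_J^{1/2}<\infty$ a.s., the supremum being over any such bounded set.

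For a smooth path $x\mapsto\phi^x\in\D(P)$, consider the martingale $\sum_n\int a_n(\phi^x)\,\d Y_x(e_n)$. Its measure \eqref{Q} is a.s.\ of the form $q(x,\phi^x)Q^*(\d x)$, where $q$ and $Q^*$ do not depend on the path. For the first measure, $Q^*$ counts the jump times of all the $Y(e_n)$, and
$$q(x,\phi)=f\Big(\sum_na_n(\phi)\,\Delta Y_x(e_n)\Big).$$
For the second, $Q^*=\sum_nw_n\,\d\langle Y^{\rm c}(e_n)\rangle$ with weights $w_n>0$ decaying at a sufficiently high polynomial rate, and
$$q(x,\phi)=\sum_{n,n'}a_n(\phi)a_{n'}(\phi)\,\frac{\d\langle Y^{\rm c}(e_n),Y^{\rm c}(e_{n'})\rangle}{\d Q^*}(x).$$
The densities here are at most $(w_nw_{n'})^{-1/2}$ in absolute value, by the Kunita--Watanabe inequality. In both cases $q$ is jointly measurable, and its supremum over a bounded set of $\phi$ is a.s.\ integrable with respect to $Q^*$. So $\Lambda$ is well defined and locally finite.

Replacing $V$ by $V\circ U_s$ replaces $Y(\psi_c)$ by the martingale with the path $\phi^x=\psi_{c+sx}$. By Fubini's theorem, $\Lambda(h)$ is replaced by
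$$\iint h(x,c)\,q(x,\psi_{c+sx})\,Q^*(\d x)\,\d c=\iint h(x,c-sx)\,q(x,\psi_c)\,Q^*(\d x)\,\d c=\Lambda(U_sh).$$
Equivariance under translations is immediate. This proves the claim.

\smallskip
\noi\underline{Step 3: the characteristics are deterministic.} Since $f\le1$, we have $\Lambda(\{x\}\times[0,1])\le1$ for all $x$. By Lemma \ref{meas}, $\Lambda$ has a finite intensity $\lambda$ and finite second moments. Put $W:=\Lambda-\lambda\,{\rm Leb}$.

The spectral measure of $W$ does not charge $\{\eta=0\}$, by ergodicity. It is invariant under all maps $(\xi,\eta)\mapsto(\xi+s\eta,\eta)$, so it has the form $\d\xi\,\mu_0(\d\eta)$. Hence $\|W(D_\delta h)\|_2=\delta^{1/2}\|W(h)\|_2$. On the other hand, $\|W(D_\delta h)\|_1\le2\lambda\delta\int|h|$. By interpolation, $\|W(D_\delta h)\|_{3/2}=O(\delta^{2/3})$. So \eqref{small} holds with $r=\frac32$, and Lemma \ref{mart} gives
$$\E(\Lambda(h)\,|\,\F_a)=\lambda{\textstyle\int}h\qquad\text{for $h$ supported in }\{x>a\}.$$
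The process $c\mapsto Q((b,b'];\psi_c)$ is stationary, measurable and integrable, hence continuous in $L^1$. Letting $h$ approach $\1_{(b,b']}\otimes\delta_0$, we find that $Q((0,t];\psi)-\lambda t$ is a martingale.

As $f$ varies, this says that the jump measure of $Y(\psi)$ has a deterministic compensator. For the second measure in \eqref{Q} it says that $\langle Y^{\rm c}(\psi)\rangle_t=\lambda t$. Since $Y(\psi)$ is a martingale, its drift characteristic is determined by the jump compensator. A semimartingale with deterministic characteristics has increments independent of the past of the filtration (\cite{js}, Theorem II.4.15). So $Y_t(\psi)-Y_s(\psi)$ is independent of $\F_{s+}$ for $s<t$. By linearity in $\psi$, this holds jointly for any finite number of functions $\psi$. Tensor products span a dense subspace of $\D$, so $V$ has independent increments in $x$.

\subsection{Completion of the proofs}

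\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{gauss}]
If $\bar\varphi=0$, then $\varphi$ is a sum of derivatives of test functions in directions $j>k$. So $V(\varphi)$ depends on $\bar\varphi$ only. Together with Proposition \ref{sym}, this settles the case $k\le1$. For $k\ge2$ we may regard $V$ as a RF on $\R^k$.

We have shown that, for every $i<k$, $H_i\ge\frac12$ and $V$ has independent increments in direction $i$. The processes $Y(\psi)$ in this direction are $H_i$-self-similar L\'evy processes, so they are strictly stable with index $1/H_i$. They are not all deterministic, since $k\ge2$. They are integrable, so $1/H_i\in(1,2]$. It follows that $V$ is strictly stable with this index. The index is therefore the same for all $i<k$; call it $\alpha$.

By Lemma \ref{ext}, $V(\1_B\otimes\psi)$ is defined for boxes $B\subset\R^{k-1}$ and $\psi\in\D(\R)$. Put $Z(\psi):=V(\1_{(0,1]^{k-1}}\otimes\psi)$. This process is stationary, $H_k$-self-similar and strictly $\alpha$-stable. By \eqref{tri}, $V(\1_B\otimes\psi)$ has the law of $|B|^{1/\alpha}Z(\psi)$. Splitting along one coordinate at a time shows that the variables attached to different cells of a grid are mutually independent. Hence \eqref{VkZ} holds for finite sums $\sum_r\1_{B_r}\otimes\psi_r$.

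Riemann sums in \eqref{parts} extend \eqref{VkZ} to finite sums of smooth tensor products. By continuity it holds on all of $\D$. This proves the theorem.

If $V$ has finite variance, then $\alpha=2$. The spectral measure of $Z$ is homogeneous of degree $2-2H_k$ and is not concentrated at $0$. So it equals $c|\xi|^{1-2H_k}\d\xi$ with $H_k<1$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
(i) Take a real $\vartheta\in\Sch$ such that $\hat\vartheta=1$ near $0$ and $\operatorname{supp}\hat\vartheta\subset(-\pi,\pi)^d$. Put $X(t):=V(\vartheta(\cdot-t))$. Write $M=M_{n,\theta}$ and $\Phi=M\varphi$. By Poisson summation, $S_{n,\theta}(\varphi)=V(\tilde\Phi)$, where $\tilde\Phi$ has Fourier transform $\hat\vartheta\sum_{m\in\Z^d}\hat\Phi(\cdot+2\pi m)$. The difference between this and $\hat\Phi$ involves only the values of $\hat\Phi$ outside a fixed neighborhood of $0$. Since $\gamma_d>0$, it follows that $\tilde\Phi-\Phi\to0$ in $\Sch$ faster than any power of $n$.

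Factor $R=L\iota U$, where $L$ is lower triangular with positive diagonal, $\iota$ is a diagonal matrix of signs, and $U$ is upper triangular with unit diagonal. With $\Gamma=\operatorname{diag}(\gamma)$,
$$M=(Ln^\Gamma)\,\iota\,(n^{-\Gamma}Un^\Gamma),\qquad n^{-\Gamma}Un^\Gamma\to I .$$
By \eqref{tri}, Assumption A holds with $A_n=\prod_j(L_{jj}n^{\gamma_j})^{H_j}$ and limit $V\circ\iota$.

\smallskip
(ii) Let $1<\alpha<2$, and let $\mathcal M$ be a symmetric $\alpha$-stable random measure on $\R^2$ with Lebesgue control measure. Put
$$V(\varphi):=\int g_\varphi(s,c)\,\mathcal M(\d s,\d c),\qquad g_\varphi(s,c):=\partial_c\int\varphi(x,sx+c)\,\d x .$$
The kernel is $O((1+|s|)^{-2})$ and vanishes for $|c|>C(1+|s|)$, so it belongs to $L^\alpha$. Translations and shears act on $(s,c)$ by measure-preserving maps that commute with $\partial_c$. A change of variables shows that $V$ is triangular with Hurst vector $(1-\frac1\alpha,\frac2\alpha-1)$. Neither entry equals $1$ or $\frac1\alpha$, so the increments are neither invariant nor independent along either axis.

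When $\varphi'$ is translated to infinity, $g_{\varphi'}$ keeps its $L^\alpha$ norm and tends to $0$ locally in measure. Hence $\int|g_\varphi+g_{\varphi'}|^\alpha-\int|g_\varphi|^\alpha-\int|g_{\varphi'}|^\alpha\to0$, and $V$ is mixing. The RF $X$ constructed in (i) is a factor of $V$, so it is mixing too.
\end{proof}

\section{Appendix}

\subsection{Indicators of boxes}

\begin{lem}\label{ext}
Let $V$ be triangular with finite $p$th moments. Let $v$ denote $m$ of the coordinates, all with $H_j>0$, and let $\psi$ be a test function of the others. For a box $B\subset\R^m$, mollification of $\1_B$ defines a limit $V(\1_B\otimes\psi)$ in $L^p$. It is continuous in $B$ and $\psi$, and measurable with respect to the restriction of $V$ to $\{v\in\operatorname{int}B\}$. With the usual sign convention for $\1_{(0,v]}$,
\begin{equation}\label{parts}
V(\chi\otimes\psi)=(-1)^m\int\partial_1\cdots\partial_m\chi(v)\,V(\1_{(0,v]}\otimes\psi)\,\d v,\qquad\chi\in\D(\R^m).
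\end{equation}
\end{lem}

\begin{proof}
In one variable, the mollifications of the indicator of an interval at scales $2^{-n}$ and $2^{-n-1}$ differ by two translates of a fixed test function dilated by $2^{-n}$, taken with opposite signs. By stationarity and \eqref{tri}, the mixed differences in $m$ variables have $L^p$ norm $O(2^{-\sum_jn_jH_j})$. This is summable, and the convergence is locally uniform in $B$ and $\psi$. The same bound shows that the limit is unchanged if we mollify from inside $B$. Formula \eqref{parts} is the limit of the corresponding identity for mollified indicators.
\end{proof}

\subsection{Shear-invariant random measures}

\begin{lem}\label{meas}
Let $\Lambda$ be an a.s.\ locally finite stationary random measure on $\R^2$, ergodic under translations in $y$, whose law is invariant under the shears $U_s$. Suppose that a.s.\ $\Lambda(\{x\}\times[0,1])\le1$ for all $x$. Then $\E\Lambda(B)^2<\infty$ for every bounded $B$.
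\end{lem}

\begin{proof}
Put $\Lambda_m(\d v):=\1\{\Lambda(v+[-1,1]^2)\le m\}\Lambda(\d v)$. This measure is stationary, gives mass at most $m$ to each unit square, and increases to $\Lambda$. Let $\lambda_m$ be its intensity and $\rho^+$ its reduced second moment measure, and put $\rho:=\rho^+-\lambda_m^2{\rm Leb}$. Both $\rho^+$ and $|\rho|$ are bounded on unit squares. By ergodicity, the spectral measure $\mu$ of $\Lambda_m$ does not charge $\{\eta=0\}$.

Fix $0\le h\in\D$ with $\int h=1$, and let $g\ge0$ be its autocorrelation, supported in $[-C_0,C_0]^2$. Then
\begin{equation}\label{var}
\operatorname{Var}\Lambda_m(U_sh)=\int g(x,y-sx)\,\rho(\d x,\d y).
\end{equation}
We show that the infimum of \eqref{var} over $s$ is at most $C\lambda_m$, with $C$ independent of $m$.

Take a smooth probability density $w$ supported in $[1,2]$. Average \eqref{var} against
$$w_T(s):=\frac1{\log T}\int_1^TS^{-1}w(s/S)\,\frac{\d S}S\ \le\ \frac{\1_{[1,2T]}(s)}{s\log T}.$$
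Let $\epsilon=1/N\le\frac12$. Split the integral using a smooth cutoff $0\le\omega(x)\le1$ that equals $1$ for $|x|\le\epsilon$ and $0$ for $|x|\ge2\epsilon$.

\smallskip
\noi\underline{The part with $1-\omega$.} The average of $(1-\omega(x))g(x,y-sx)$ against $S^{-1}w(s/S)$ is supported in a rectangle of size $O(1)\times O(S)$. It equals $S^{-1}G(x,y/S)+O(S^{-2})$, where
$$G(x,y):=(1-\omega(x))\,|x|^{-1}w(y/x)\int g(x,v)\,\d v,\qquad G\in\D.$$
Its integral with respect to $\rho$ is therefore a constant times $\int\hat G(\xi,S\eta)\,\mu(\d\xi,\d\eta)$, plus $O(S^{-1})$. This tends to $0$ as $S\to\infty$, by dominated convergence. So the average of this part against $w_T$ tends to $0$ as $T\to\infty$.

\smallskip
\noi\underline{The part with $\omega$.} Here we may replace $\rho$ by the larger measure $\rho^+$. For $|x|\le2\epsilon$, the integral $\int g(x,y-sx)w_T(s)\,\d s$ is at most $C$. It is at most $C/(|y|\log T)$ for $|y|>2C_0$, and it vanishes for $|y|>2T+C_0$. Summing over unit intervals in $y$, we see that for large $T$ this part is at most
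$$C\sup_v\rho^+\big([-2\epsilon,2\epsilon]\times[v,v+1]\big)\le C\epsilon^{-1}\,\E\Lambda_m\big([0,\epsilon)\times[0,1)\big)^2 .$$
The inequality follows from the definition of $\rho^+$, stationarity and the Cauchy--Schwarz inequality. The right side equals $C\,\E\sum_{j=0}^{N-1}\Lambda_m([j\epsilon,(j+1)\epsilon)\times[0,1))^2$. By bounded convergence, as $N\to\infty$ it tends to
$$C\,\E\sum_{0\le x<1}\Lambda_m(\{x\}\times[0,1))^2\le C\lambda_m .$$

\smallskip
Hence there is $s_m$ such that $Z_m:=\Lambda_m(U_{s_m}h)$ has mean $\lambda_m$ and variance at most $C\lambda_m+1$. Now $Z_m\le\Lambda(U_{s_m}h)$, and the right side has the law of the finite variable $\Lambda(h)$. By Chebyshev's inequality, $\lambda:=\sup_m\lambda_m<\infty$. Then $\E|\Lambda(U_{s_m}h)-Z_m|=\lambda-\lambda_m\to0$, so $Z_m\to\Lambda(h)$ in distribution. Fatou's lemma gives $\E\Lambda(h)^2<\infty$.
\end{proof}

\end{document}
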